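\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\newtheorem{lemme}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{ex}[te]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Th}{\mathrm{Th}_{\forall\exists}}

\title{A combinatorial proof of the $\forall\exists$-classification of virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
André proved that two finitely generated virtually free groups have the same $\forall\exists$-theory exactly when they become isomorphic after finitely many legal extensions. We give a short proof that uses only actions on simplicial trees. It needs no limit groups, real trees or shortening argument.
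\end{abstract}

\maketitle

\section{Introduction}

Tarski's question on the first-order theory of non-abelian free groups was answered in stages. Merzlyakov \cite{Mer66} treated positive sentences and Sacerdote \cite{Sac73} treated $\forall\exists$-sentences, both by combinatorial methods. The full solution is due to Sela \cite{Sel06} and to Kharlampovich and Myasnikov \cite{KM06}. We write $\Th(G)$ for the set of sentences $\forall\bm x\,\exists\bm y\,\psi(\bm x,\bm y)$, with $\psi$ quantifier-free, that hold in a group $G$.

André \cite{And19} determined when two virtually free groups have the same $\forall\exists$-theory. As for free groups, certain stable letters can be added without changing this theory. Torsion provides a second source of equivalent groups.

\begin{ex}[see \cite{And19}]\label{ex}
Let $N=\Z/25\Z\rtimes\langle z\rangle$, where $z$ acts as multiplication by $11$. In the subgroup $\Z/25\Z\rtimes\langle z^{43}\rangle$, the generator acts as multiplication by $6$. This subgroup is not isomorphic to $N$, but it has the same $\forall\exists$-theory.
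\end{ex}

André's theorem says that these two mechanisms account for all equivalences. The purpose of this paper is to give an elementary proof of it. We first recall the statement.

Throughout, virtually free groups are finitely generated. Finite groups count as virtually cyclic, and \emph{non-elementary} means not virtually cyclic. We write $N_G(C)$ and $Z_G(C)$ for the normalizer and the centralizer of $C$, and $K_G$ for the largest order of a finite subgroup of $G$.

\subsection*{Legal large extensions}

Let $C$ be a finite subgroup of a virtually free group $G$. When $N_G(C)$ is non-elementary, there is a largest finite subgroup of $G$ normalized by $N_G(C)$ (see Section \ref{trees}). We denote it by $E(C)$; it is written $E_G(N_G(C))$ in \cite{And19}. We call $C$ \emph{large} if $N_G(C)$ is non-elementary and $E(C)=C$.

\begin{de}
A \emph{legal large extension} of $G$ is an HNN extension of $G$ along an isomorphism $C\to gCg^{-1}$, $c\mapsto gcg^{-1}$, where $g\in G$ and $C$ is large.
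\end{de}

After a change of stable letter, such an extension is $\langle G,t\mid [t,c]=1,\ c\in C\rangle$.

\begin{te}[André]\label{large}
A legal large extension of a virtually free group $G$ is virtually free and has the same $\forall\exists$-theory as $G$.
\end{te}

\subsection*{Legal small extensions}

Given an integer $K\geq 1$, put $M=2\cdot K!$. If $N$ is infinite virtually cyclic and $K_N\leq K$, then $D(N)=\{n^M\mid n\in N\}$ is a normal subgroup of finite index (Lemma \ref{vc}). An embedding $N\to N'$ between two such groups is \emph{$K$-nice} if it sends non-conjugate finite subgroups to non-conjugate subgroups and induces an injection $N/D(N)\to N'/D(N')$.

We call a one-edge splitting of $G$ \emph{linear} if its edge group $C$ is finite and $N_G(C)$ is infinite virtually cyclic and not elliptic.

\begin{de}
Suppose that $G$ has a linear splitting over $C$, and put $N=N_G(C)$. Let $N'$ be virtually cyclic with $K_{N'}\leq K_G$, and suppose that there are $K_G$-nice embeddings $N\to N'$ and $N'\to N$. The amalgam $G\ast_NN'$ along the first embedding is a \emph{legal small extension} of $G$.
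\end{de}

\begin{te}[André]\label{small}
A legal small extension of a virtually free group $G$ is virtually free and has the same $\forall\exists$-theory as $G$.
\end{te}

\subsection*{The classification}

A \emph{multiple legal extension} of $G$ is a group isomorphic to the result of a finite, possibly empty, sequence of legal extensions starting from $G$.

\begin{de}
Let $G$ and $G'$ be virtually free with $K_{G'}\leq K_G$. A homomorphism $\varphi:G\to G'$ is \emph{special} if:
\begin{itemize}
\item it is injective on finite subgroups, and sends non-conjugate finite subgroups to non-conjugate subgroups;
\item whenever $C$ is finite and $N_G(C)$ is a maximal infinite virtually cyclic subgroup, $N_{G'}(\varphi(C))$ is infinite virtually cyclic and $\varphi$ restricts to a $K_G$-nice embedding $N_G(C)\to N_{G'}(\varphi(C))$.
\end{itemize}
It is \emph{strongly special} if in addition, whenever $C$ is finite and $N_G(C)$ is non-elementary, $N_{G'}(\varphi(C))$ is non-elementary and $\varphi(E(C))=E(\varphi(C))$.
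\end{de}

A sequence of homomorphisms is \emph{discriminating} if each non-trivial element is killed by only finitely many of its terms. In Section \ref{zeta} we attach to $G$ an $\exists\forall$-sentence $\zeta_G$ that holds in $G$. It is a simpler variant of the sentence used in \cite{And19}.

\begin{te}[André]\label{main}
For virtually free groups $G$ and $G'$, the following are equivalent.
\begin{enumerate}
\item $\Th(G)=\Th(G')$.
\item $G'\models\zeta_G$ and $G\models\zeta_{G'}$.
\item There are discriminating sequences of special homomorphisms from $G$ to $G'$ and from $G'$ to $G$.
\item There are strongly special homomorphisms from $G$ to $G'$ and from $G'$ to $G$.
\item $G$ and $G'$ have isomorphic multiple legal extensions.
\end{enumerate}
\end{te}

The main theorem of \cite{And19} is the equivalence $(1)\Leftrightarrow(5)$. That paper also treats legal extensions of hyperbolic groups and derives an algorithm; we do not discuss these further results.

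\subsection*{Outline of the proof of Theorem \ref{main}}

We prove $(1)\Rightarrow(3)\Rightarrow(2)\Rightarrow(4)\Rightarrow(5)\Rightarrow(1)$. The last two implications are the substantial ones.

The implication $(5)\Rightarrow(1)$ amounts to Theorems \ref{large} and \ref{small}. Their proofs in \cite{And19} use limit actions on real trees, the Rips machine, the shortening argument, equational noetherianity and the descending chain condition for limit groups. The later work of André and Fruchter \cite{AF20} on acylindrically hyperbolic groups also rests on the Rips machine and the shortening argument. We instead transport a witness of the existential quantifier by an explicit map $\Phi$. This map is not a homomorphism. However, it kills no non-trivial element, and it can be made multiplicative on any set of bounded size.

In \cite{And19}, the implication $(4)\Rightarrow(5)$ is proved by an induction on splittings, in which a pair of homomorphisms is rebuilt at each step. We use the homomorphisms only once, to present $G$ and $G'$ by graphs of finite groups with the same vertices. The edges are then matched by slides in a finite graph, one conjugacy class of edge groups at a time.

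Several ideas come from earlier work. Substituting a new letter for a subword that no cancellation cuts is Merzlyakov's method \cite{Mer66}; see also \cite{Sac73}, and \cite{LS06,CGN21} for positive sentences in groups acting on trees. Our maps $\Phi$ are non-commutative versions of the quasimorphisms of Brooks \cite{Bro81} and Rolli \cite{Rol09}. Similar self-maps of free groups were studied by Hartnick and Schweitzer \cite{HS14}. Slides are a standard tool \cite{For02}, applied to virtually free groups for instance in \cite{SW18}. From \cite{And19} we keep the argument of Section \ref{onethree}, the counting with two homomorphisms, the case division by normalizers, and the use of trees of cylinders and of twists of prime index.

\section{Preliminaries}

\subsection{Trees and finite subgroups}\label{trees}

Trees are simplicial and actions have no inversions. We use Bass--Serre theory \cite{Ser80} freely, and in particular the following facts.
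\begin{itemize}
\item A finite group acting on a tree fixes a vertex. A group containing a hyperbolic element has a unique minimal invariant subtree, the union of its axes.
\item If $H$ acts on a tree $Y$, the free group $\pi_1(H\backslash Y)$ is the quotient of $H$ by the subgroup generated by the vertex stabilizers.
\item Conjugating an attaching map within its vertex group does not change an amalgam or HNN extension, up to an isomorphism that is a conjugation on each vertex group.
\end{itemize}

A group $G$ is virtually free if and only if it is the fundamental group $\pi_1X$ of a finite connected graph $X$ of finite groups \cite{KPS73}. Let $T$ be the Bass--Serre tree, which is locally finite, and let $T^C$ be the subtree fixed by a finite subgroup $C$. We write $X_v$ and $X_e$ for the vertex and edge groups, and $e^-,e^+$ for the two attaching maps of $X_e$.

For a finite group $C$, define a finite graph $X(C)$ as follows. Its vertices are the pairs $(v,\rho)$, where $\rho:C\to X_v$ is a monomorphism taken up to conjugation in $X_v$. Its edges are the pairs $(e,\rho)$, where $\rho:C\to X_e$ is a monomorphism taken up to conjugation in $X_e$. The edge $(e,\rho)$ joins $e^-\rho$ to $e^+\rho$.

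Equivalently, $X(C)$ is the quotient by $G$ of the disjoint union of the trees $T^{\rho(C)}$, over all monomorphisms $\rho:C\to G$. Hence \emph{the components of $X(C)$ correspond to the conjugacy classes of monomorphisms $\rho:C\to G$, and the component of $\rho$ is $Z_G(\rho(C))\backslash T^{\rho(C)}$.}

In particular, for a finite subgroup $C$ of $G$, the group $Z_G(C)$ acts cocompactly on $T^C$. So the finite subgroups containing $C$ form finitely many classes under conjugation by $N_G(C)$.

Suppose that $N_G(C)$ is non-elementary, and let $T_0\subset T^C$ be its minimal subtree. If a finite group $F$ is normalized by $N_G(C)$, then $T^F$ is invariant and therefore contains $T_0$. Thus $E(C)$ exists and is the pointwise stabilizer of $T_0$.

\subsection{Virtually cyclic groups}

An infinite virtually cyclic group $N$ has a largest finite normal subgroup $C_N$, and $N/C_N$ is $\Z$ or $D_\infty$ \cite{SW79}. Let $N^+=C_N\rtimes\langle z\rangle$ be the preimage of the translation subgroup. It consists of the elements with infinite centralizer, and $C_N$ is its torsion subgroup.

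\begin{lemme}\label{vc}
Let $N\subset N'$ be infinite virtually cyclic groups with $K_{N'}\leq K$, and let $k=[N':N]$.
\begin{enumerate}
\item[(a)] $D(N)=\langle z^M\rangle$. This group is centralized by $N^+$ and inverted by the other elements of $N$.
\item[(b)] If $C_{N'}\subset N$ and $k$ is prime to $M$, the inclusion is $K$-nice.
\item[(c)] If the inclusion is $K$-nice and $N'$ embeds in $N$, then $C_N=C_{N'}$ and $k$ is prime to $M$.
\end{enumerate}
\end{lemme}

\begin{proof}
Put $C=C_N$ and $m=(|C|-1)!$, so that $z^m$ centralizes $C$. If $g\in Cz^j$, then $g^m\in Cz^{jm}$, so $g^{m|C|}=z^{jm|C|}$ and $g^M=z^{jM}$. Elements outside $N^+$ have order at most $K$, hence trivial $M$-th power. Thus $D(N)=\langle z^M\rangle$. This subgroup is normal and embeds in $N/C$, which gives (a).

We have $N^+=N\cap N'^+$ and $C_N=N\cap C_{N'}$. Under the hypothesis of either (b) or (c), it follows that $C_N=C_{N'}$ and $[N:N^+]=[N':N'^+]$. Then $N/D(N)$ and $N'/D(N')$ have the same order, and $N^+/C$ has index $k$ in $N'^+/C\simeq\Z$. So the map between the two finite quotients is injective if and only if it is surjective, that is, if and only if $k$ is prime to $M$. This proves (c).

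For (b), it remains to consider finite subgroups $F_1,F_2$ of $N$ that are conjugate in $N'$. Since $N'=D(N')N$, we may assume that $F_2=dF_1d^{-1}$ with $d\in D(N')$. If $F_1$ centralizes $d$, then $F_1=F_2$. Otherwise some $r\in F_1$ inverts $d$, and $d^2=(drd^{-1})r^{-1}\in N$. As $k$ is odd, $d\in N$.
\end{proof}

\subsection{A criterion for transferring $\forall\exists$-sentences}

\begin{lemme}\label{criterion}
Let $H$ be a group generated by a finite set $P$, and let $(\varphi_n:H\to G)_{n\geq1}$ be homomorphisms. Suppose that for every $n$ and every $Q\subset G$ with $|Q|\leq n$, there is a map $\Phi:G\to H$ such that:
\begin{enumerate}
\item[(a)] $\Phi(gh)=\Phi(g)\Phi(h)$ for all $g,h\in Q$;
\item[(b)] $\Phi(g)=1$ if and only if $g=1$;
\item[(c)] $\Phi(\varphi_n(x))=x$ for all $x\in P$.
\end{enumerate}
Then $\Th(G)\subset\Th(H)$, and $(\varphi_n)$ is discriminating.
\end{lemme}

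\begin{proof}
Suppose that $G\models\forall\bm x\,\exists\bm y\,\psi(\bm x,\bm y)$, and let $\bm h$ be a tuple in $H$. Write its entries as words in $P$. Then $\psi(\bm h,\bm y)$ is a Boolean combination of finitely many equations $u(P,\bm y)=1$. Let $W$ consist of the prefixes of these words $u$, their letters, and the inverses of their letters. Take $n\geq|W|$.

Choose $\bm g$ such that $G\models\psi(\varphi_n(\bm h),\bm g)$. Let $Q$ be the set of values of the words of $W$ at $(\varphi_n(P),\bm g)$, and let $\Phi$ be the corresponding map. By (a) and (b), $\Phi$ respects the inverses of the letters. Induction on prefixes and (c) then give
\[\Phi\big(u(\varphi_n(P),\bm g)\big)=u(P,\Phi(\bm g)).\]
By (b), each equation has the same truth value at $(\varphi_n(P),\bm g)$ as at $(P,\Phi(\bm g))$. Thus $H\models\psi(\bm h,\Phi(\bm g))$.

The same computation for a single word $u(P)\neq1$ shows that $\varphi_n$ does not kill it when $n$ is large.
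\end{proof}

All our maps $\Phi$ arise as follows. Let $G$ act on a tree with base vertex $o$. Suppose that, for $x,y\in Go$, we are given an element $w(x,y)$ of some overgroup of $G$, with $w(gx,gy)=gw(x,y)g^{-1}$. Put $\Phi(g)=w(o,go)\,g$. Then
\begin{equation}\label{cocycle}
\Phi(gh)=\Phi(g)\Phi(h)\iff w(o,gho)=w(o,go)\,w(go,gho).
\end{equation}

\section{Proof of $(1)\Rightarrow(3)$}\label{onethree}

Fix a finite presentation of $G$ with generating tuple $\bm s$, and put $K=K_G$. Fix also representatives of the conjugacy classes of finite subgroups of $G$.

\begin{lemme}\label{formula}
There is a universal formula $\mathrm{Sp}_G(\bm x)$ with the following properties, for every virtually free group $G'$. Each solution $\bm x$ in $G'$ defines a homomorphism $\bm s\mapsto\bm x$ that is injective on finite subgroups. If $K_{G'}\leq K$, the solutions correspond exactly to the special homomorphisms.
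\end{lemme}

\begin{proof}
The formula says that $\bm s\mapsto\bm x$ defines a homomorphism $\varphi$, that $\varphi$ is injective on each representative, and that no element conjugates the image of one representative onto the image of another.

For each representative $C$ such that $N=N_G(C)$ is maximal infinite virtually cyclic, we add four conditions. In them, $y$ and $y'$ range over $N_{G'}(\varphi(C))$, a set defined without quantifiers.
\begin{itemize}
\item $\varphi$ does not kill a generator of $D(N)$.
\item $[y^M,y'^M]=1$ for all $y,y'$.
\item No $y$ conjugates $\varphi(F_1)$ onto $\varphi(F_2)$, where $F_1\neq F_2$ run through representatives of the conjugacy classes of finite subgroups of $N$.
\item No $y^M$ equals $\varphi(g)$, where $g$ runs through representatives of the non-trivial cosets of $D(N)$ in $N$.
\end{itemize}
Suppose that $K_{G'}\leq K$. The first condition means that $\varphi(N)$ is infinite, so that the kernel of $\varphi|_N$ is finite and hence trivial. The second means that $N_{G'}(\varphi(C))$ is virtually cyclic, by Lemma \ref{vc}(a) and because a non-elementary subgroup contains a free group of rank two. The last two then express that $\varphi|_N$ is $K$-nice.
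\end{proof}

For a finite set $B\subset G\setminus\{1\}$, whose elements we write as words in $\bm s$, consider the $\exists\forall$-sentence
\[\theta_B:\quad\exists\bm x\ \Big(\mathrm{Sp}_G(\bm x)\wedge\bigwedge_{b\in B}b(\bm x)\neq1\Big).\]
It holds in $G$, because the identity is special. If (1) holds, then $G'\models\theta_B$. Hence $K_G\leq K_{G'}$, and equality follows by symmetry. Letting $B$ exhaust $G\setminus\{1\}$ gives a discriminating sequence of special homomorphisms $G\to G'$. By symmetry, (3) holds.\qed

\section{Definition of $\zeta_G$ and proofs of $(3)\Rightarrow(2)$ and $(2)\Rightarrow(4)$}\label{zeta}

\subsection{Definition of $\zeta_G$}

We build a finite set $B\subset G\setminus\{1\}$. For each representative $C$ with non-elementary normalizer, we make two contributions to $B$.
\begin{itemize}
\item We add a non-trivial commutator $[g^M,h^M]$ with $g,h\in N_G(C)$.
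\item We list the finite subgroups $F\supset C$ up to conjugation by $N_G(C)$. For each listed $F$ that is not normalized by $N_G(C)$, we choose $g\in N_G(C)$ and $u\in F$ with $gug^{-1}\notin F$, and we add the coset $gug^{-1}F$.
\end{itemize}
Put $\zeta_G=\theta_B$. The implication $(3)\Rightarrow(2)$ is immediate from Lemma \ref{formula}.

\subsection{Proof of $(2)\Rightarrow(4)$}

\begin{lemme}\label{count}
Let $\varphi:G\to G'$ and $\varphi':G'\to G$ be special. Then both induce bijections on conjugacy classes of finite subgroups. Moreover, let $\nu$ be a real function on the conjugacy classes of finite subgroups of $G$ and $G'$. If neither $\varphi$ nor $\varphi'$ ever decreases $\nu$, then both preserve $\nu$.
\end{lemme}

\begin{proof}
We have injections in both directions between two finite sets. For the second assertion, compare the sums of $\nu$ over these sets.
\end{proof}

Assume (2). By Lemma \ref{formula}, $K_G=K_{G'}$, and there is a special homomorphism $\varphi:G\to G'$ that kills no element of $B$. There is a similar $\varphi':G'\to G$. Let $C$ be a representative with non-elementary normalizer. The commutator in $B$ shows that $N_{G'}(\varphi(C))$ is non-elementary. We claim that
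\begin{equation}\label{Einc}
E(\varphi(C))\subset\varphi(E(C)).
\end{equation}

By Lemma \ref{count}, there are finite subgroups $C_1\subset F$ of $G$ and an element $g'\in G'$ that conjugates $\varphi(F)$ onto $E(\varphi(C))$ and $\varphi(C_1)$ onto $\varphi(C)$. Then $C_1$ is conjugate to $C$. So we may assume that $C_1=C$ and that $F$ is in our list. Now $g'$ normalizes $\varphi(C)$, hence also $E(\varphi(C))$, and therefore $E(\varphi(C))=\varphi(F)$. Thus $\varphi(N_G(C))$ normalizes $\varphi(F)$. By the choice of $B$, the group $N_G(C)$ normalizes $F$. So $F\subset E(C)$, which proves \eqref{Einc}.

The same holds for $\varphi'$. Apply Lemma \ref{count} with $\nu(C)=1/|E(C)|$ if the normalizer of $C$ is non-elementary, and $\nu(C)=0$ otherwise. It shows that \eqref{Einc} is an equality. Hence $\varphi$ and $\varphi'$ are strongly special.\qed

\section{Proof of Theorem \ref{large}}

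Let $C$ be a large finite subgroup of $G$, and let $\Gamma=\langle G,t\mid[t,c]=1,\ c\in C\rangle$. This group is virtually free, since it is obtained by adding an edge to a graph of finite groups. Let $T_0\subset T^C$ be the minimal subtree of $N_G(C)$, and fix a vertex $o\in T_0$.

\subsection{Markers}

Let $s\in Z_G(C)$. A subsegment $\sigma$ of $[o,so]$ is a \emph{marker} if the only elements $g\in G$ with $g\sigma\subset[o,so]$ are those of $C$. Since $C$ fixes $[o,so]$ pointwise, distinct markers lie in distinct $G$-orbits.

\begin{lemme}\label{markers}
For every $n$, there are $r\geq n$ and $s\in Z_G(C)$ such that $[o,so]$ contains more than $nr$ markers of length $r$.
\end{lemme}

\begin{proof}
The tree $T_0$ has no leaves and is not a line, and $Z_G(C)$ acts on it cocompactly. Its pointwise stabilizer is $E(C)=C$. Since $G_o$ is finite, some ball of $T_0$ around $o$ already has pointwise stabilizer $C$. So there is an integer $d\geq1$ such that:
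\begin{enumerate}
\item[(i)] every vertex of $T_0$ is within distance $d$ of $Z_G(C)\,o$;
\item[(ii)] every segment of length $d$ in $T_0$ has a branch point of $T_0$ in its interior;
\item[(iii)] every ball of radius $d$ in $T_0$ has pointwise stabilizer $C$.
\end{enumerate}

Let $m$ be a large integer and $R=m^2$. Choose a random path $o=x_0,x_1,\dots,x_R$ in $T_0$, each step being uniform among those that do not backtrack. Valences are bounded, so there is $\varepsilon>0$ such that, given the past, each possible continuation of length $2d$ has probability at least $\varepsilon$.

By (ii), there are always at least two such continuations. Also, for each $g\notin C$, one of them contains a vertex moved by $g$: apply (iii) to a ball centred $d$ steps ahead. Hence, given the past, each of the following events has probability at most $\eta=(1-\varepsilon)^{\lfloor m/2d\rfloor}$:
\begin{itemize}
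\item the next $m$ steps follow a prescribed path;
\item the next $m$ steps stay in the fixed set of a prescribed $g\notin C$.
\end{itemize}

Put $\sigma_i=[x_{i-m},x_{i+m}]$ for $m\leq i\leq R-m$. Fix $i\leq j$. We bound the probability that $g\sigma_i=\sigma_j$ for some $g\notin C$. Condition on $x_0,\dots,x_j$. Since $gx_i=x_j$, there are at most $K_G$ candidates for $g$. For each of them, one of two alternatives must hold:
\[x_{j+u}=gx_{i-u}\quad(0\leq u\leq m),\qquad\text{or}\qquad x_{j+u}=gx_{i+u}\quad(0\leq u\leq m).\]
The first prescribes the next $m$ steps. So does the second if $i<j$, by induction on $u$. If $i=j$, the second says that these steps stay in the fixed set of $g$. The probability is therefore at most $2K_G\eta$.

For large $m$ we have $2K_G\eta R^2<1$. So there is a path for which $g\sigma_i=\sigma_j$ always implies $g\in C$, and hence $i=j$.

By (i), choose $s\in Z_G(C)$ with $so$ within distance $d$ of $x_R$. The segment $[o,so]$ contains $[o,x_{R-d}]$, and at most $d$ of its subsegments of length $2m$ are not among the $\sigma_j$. Each of these exceptions is a translate of at most one $\sigma_i$. All the other $\sigma_i$ in $[o,x_{R-d}]$ are markers. This gives at least $m^2-2m-2d$ markers of length $r=2m$, which is enough for large $m$.
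\end{proof}

\subsection{Inserting the stable letter}

We apply Lemma \ref{criterion} with $H=\Gamma$ and $P=P_0\cup\{t\}$, where $P_0$ is a finite generating set of $G$. Given $n$, Lemma \ref{markers} provides $r$ and $s$ such that $[o,so]$ has more than $3n^2r$ markers of length $r$, and $[o,go]$ is shorter than $r$ for all $g\in P_0$. Let $\varphi_n:\Gamma\to G$ be the retraction that sends $t$ to $s$.

Let $Q\subset G$ with $|Q|\leq n$. For $g,h\in Q$, consider the tripod spanned by $o$, $go$ and $gho$. Say that a segment of length $r$ is \emph{cut} if it lies in a side of one of these tripods and has the centre of that tripod in its interior. At most $3n^2r$ segments are cut. Hence there is a marker $\sigma$ none of whose translates is cut.

Orient $\sigma$ from $o$ towards $so$. For $g\in G$, label the oriented segment $g\sigma$ by $gtg^{-1}$, and its reverse by $gt^{-1}g^{-1}$. Label all other oriented segments of length $r$ by $1$. The labels are well defined, because the setwise stabilizer of $\sigma$ is $C$, which fixes $\sigma$ pointwise and commutes with $t$.

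For vertices $x,y$ of $T$, let $w(x,y)$ be the product of the labels of the subsegments of length $r$ of $[x,y]$, read in order from $x$ to $y$. Then $w(gx,gy)=gw(x,y)g^{-1}$ and $w(y,x)=w(x,y)^{-1}$. Put $\Phi_0(g)=w(o,go)\,g$.

If $[x,y]$ is a side of one of our tripods, with centre $v$, then $w(x,y)=w(x,v)w(v,y)$ because no translate of $\sigma$ is cut. By \eqref{cocycle}, $\Phi_0$ satisfies condition (a) of Lemma \ref{criterion}. The retraction $t\mapsto1$ sends $\Phi_0(g)$ to $g$, and $\Phi_0(1)=1$, which gives (b). Finally, $\Phi_0(g)=g$ for $g\in P_0$ by the choice of $r$, and $\Phi_0(s)=ts$ because $\sigma$ is a marker.

Since $s$ centralizes $C$, there is an automorphism $\alpha$ of $\Gamma$ that fixes $G$ pointwise and sends $t$ to $ts^{-1}$. The map $\Phi=\alpha\circ\Phi_0$ satisfies (a), (b) and (c). Thus $\Th(G)\subset\Th(\Gamma)$, and $(\varphi_n)$ is discriminating.

Conversely, suppose that $\Gamma\models\forall\bm x\,\exists\bm y\,\psi(\bm x,\bm y)$, and let $\bm g$ be a tuple in $G$. Choose $\bm\gamma$ with $\Gamma\models\psi(\bm g,\bm\gamma)$. The $\varphi_n$ form a discriminating sequence of retractions, so $G\models\psi(\bm g,\varphi_n(\bm\gamma))$ for large $n$.\qed

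\section{Proof of Theorem \ref{small}}

In this section $G$ is any finitely generated group with $K=K_G<\infty$ that has a linear splitting over a subgroup $C$. Let $S$ be the Bass--Serre tree of this splitting and let $N=N_G(C)$.

\subsection{The subgroups $G^{(k)}$}

An edge of $S$ fixed by $C$ has stabilizer exactly $C$, so $N$ is transitive on the edges of $S^C$. As $N$ is virtually cyclic and not elliptic, it preserves a line in $S^C$. Hence $\ell=S^C$ is a line. Its stabilizer is $N$, and $N/C$ is simply transitive on its edges. Number the vertices of $\ell$ by $\Z$, and let $o$ be the vertex $0$. Then $N/C$ acts either as the group of maps $x\mapsto x+j$ or as the group of maps $x\mapsto\pm x+2j$, with $j\in\Z$. In particular $C=C_N$.

From now on in this section, a \emph{line} is a translate of $\ell$, and a \emph{point} is a vertex of $S$. Each edge of $S$ lies on exactly one line. The incidence graph of points and lines is a tree $\widehat S$, a version of the tree of cylinders of \cite{GL11}. A geodesic between two points in $\widehat S$ has the form
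\[x_0,\ \ell_1,\ x_1,\ \dots,\ \ell_r,\ x_r,\qquad x_{i-1}\neq x_i,\quad\ell_i\neq\ell_{i+1}.\]
We call $(x_{i-1},\ell_i,x_i)$ a \emph{step}. Its \emph{length} is the integer $x_i-x_{i-1}$, computed in an isometric numbering of $\ell_i$; it is defined up to sign.

For three points $x,y,z$, there are two possibilities for the centre of the tripod that they span in $\widehat S$. If it is a point, the steps from $x$ to $z$ are obtained from those from $x$ to $y$ and from $y$ to $z$ by cancelling opposite steps. If it is a line, then after this cancellation two steps of lengths $i$ and $j$ in that line merge into one step of length $i+j$.

Let $k\geq1$ be odd. Call two points equivalent if all steps between them have length divisible by $k$. By the previous paragraph, this is a $G$-invariant equivalence relation. Let $V_k$ be the class of $o$, and define
\[G^{(k)}=\{g\in G\mid go\in V_k\},\qquad N^{(k)}=N\cap G^{(k)}.\]
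Thus $G^{(k)}$ is the stabilizer of $V_k$. The group $N^{(k)}$ is the stabilizer of $k\Z\subset\ell$; it contains $C$ and has index $k$ in $N$. The subgroup in Example \ref{ex} is $N^{(43)}$.

\begin{lemme}\label{structure}
Let $k\geq1$ be odd.
\begin{enumerate}
\item[(a)] $G=G^{(k)}\ast_{N^{(k)}}N$.
\item[(b)] $G^{(k)}$ has a linear splitting over $C$ with the same vertex groups as the splitting of $G$. Its edge is attached by the inclusions of $C$ in the stabilizers of the points $0$ and $k$, instead of $0$ and $1$. For this splitting, $(G^{(k)})^{(k')}=G^{(kk')}$.
\item[(c)] Let $N'$ contain $N$ with index $k$, and suppose that $C_{N'}=C$. Then $\Gamma=G\ast_NN'$ has a linear splitting over $C$ for which $G=\Gamma^{(k)}$.
\end{enumerate}
\end{lemme}

\begin{proof}
Let $\widehat S_k$ be the subtree of $\widehat S$ formed by the points of $V_k$ and all lines through them. An element of $G$ that sends some point of $V_k$ into $V_k$ lies in $G^{(k)}$. So points and edges of $\widehat S_k$ have the same stabilizers in $G^{(k)}$ as in $G$, and two of them are in the same $G^{(k)}$-orbit as soon as they are in the same $G$-orbit. As $k$ is odd, every edge of $\widehat S$ is a translate of $(0,\ell)$ or $(k,\ell)$. Consequently the graphs of groups $G^{(k)}\backslash\widehat S_k$ and $G\backslash\widehat S$ differ only in the group attached to $\ell$, which is $N^{(k)}$ in the first and $N$ in the second. This proves (a).

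Join two points of $V_k$ when they lie at distance $k$ on a common line. The result is a $G^{(k)}$-tree with one orbit of edges, represented by $[0,k]$. It gives the splitting in (b).

For (c), replace $N$ by $N'$ in $G\backslash\widehat S$. We obtain a splitting of $\Gamma$ whose tree $\widehat S'$ contains $\widehat S$. The points of $\widehat S$ keep their stabilizers and acquire no new neighbours. Since $k$ is odd, the action of $N/C$ on $\Z$ extends to an action of $N'/C$ on $\frac1k\Z$ of the same form, rescaled by $\frac1k$. The $N$-orbits in $\Z$ correspond bijectively to the $N'$-orbits in $\frac1k\Z$, with the same stabilizers. Hence the set $N'\times_N\Z$ of neighbours of $\ell$ in $\widehat S'$ is identified with $\frac1k\Z$.

Remove the vertex $\ell$, join its consecutive neighbours to form a line $\ell'$, and do the same equivariantly at all translates. This yields a $\Gamma$-tree with one orbit of edges and edge group $C$. At an integer point of $\ell'$, the other lines have pointwise stabilizers different from $C$, as they do in $S$. By $N'$-invariance the same holds at every point of $\ell'$. So $\ell'$ is the fixed tree of $C$, and the splitting is linear with normalizer $N'$. By construction, the class $V_k$ for this splitting is the set of points of $\widehat S$, whose stabilizer is $G$.
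\end{proof}

The groups $G$, $G^{(k)}$ and $\Gamma$ of the lemma split over a finite group with the same vertex groups. So they are all finitely generated and have the same constant $K$.

\subsection{Changing the lengths of steps}

Put $L=2M$, and let $a,b$ be positive integers prime to $M$. Call a map $f:a\Z\to b\Z$ \emph{admissible} if it is odd, vanishes only at $0$, and satisfies $f(j)\equiv j\pmod L$ for all $j$.

By Lemma \ref{vc}(a), $D(N)$ acts faithfully on $\ell$ by translations, and it realizes all multiples of $L$. Consider a step $(x,\ell_1,y)$ of length $j=y-x\in a\Z$. Its \emph{$f$-label} is the element of $D(\mathrm{Stab}(\ell_1))$ that translates $\ell_1$ by $f(j)-j$. Since $f$ is odd, the label does not depend on the numbering of $\ell_1$, and opposite steps have inverse labels. Translating a step by $g$ conjugates its label by $g$.

For $x,y\in V_a$, let $w(x,y)$ be the ordered product of the $f$-labels of the steps from $x$ to $y$. For $g\in G^{(a)}$, put $\Phi_f(g)=w(o,go)\,g$.

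\begin{lemme}\label{twist}
Let $f:a\Z\to b\Z$ be admissible.
\begin{enumerate}
\item[(a)] For all $g,h\in G^{(a)}$ there are $i,j\in a\Z$, independent of $f$, such that $f(i+j)=f(i)+f(j)$ implies $\Phi_f(gh)=\Phi_f(g)\Phi_f(h)$.
\item[(b)] $\Phi_f$ maps $G^{(a)}$ into $G^{(b)}$, and $\Phi_f(g)=1$ if and only if $g=1$.
\item[(c)] Let $f':b\Z\to a\Z$ be admissible. If $f'\circ f$ fixes the lengths of the steps from $o$ to $go$, then $\Phi_{f'}(\Phi_f(g))=g$.
\end{enumerate}
\end{lemme}

\begin{proof}
Consider the tripod spanned by $o$, $go$ and $gho$ in $\widehat S$. The labels of opposite steps cancel. So if the centre is a point, both sides of \eqref{cocycle} hold for every $f$, and we take $i=j=0$. If the centre is a line, take for $i,j$ the lengths of the two steps that merge. The product of their labels is the label of the merged step when $f(i+j)=f(i)+f(j)$. This proves (a).

Let $o=x_0,\ell_1,\dots,\ell_r,x_r=go$ be the geodesic, with step lengths $d_i$ and $f$-labels $\delta_i$. Put $u_i=\delta_1\cdots\delta_i$ and $u_0=1$, and consider the path
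\[o,\ u_1\ell_1,\ u_1x_1,\ u_2\ell_2,\ u_2x_2,\ \dots,\ u_rx_r=\Phi_f(g)\,o.\]
Its $i$-th step is the image under $u_{i-1}$ of $(x_{i-1},\ell_i,\delta_ix_i)$, so it has length $f(d_i)\neq0$. Consecutive lines $u_i\ell_i$ and $u_{i+1}\ell_{i+1}=u_i\ell_{i+1}$ are distinct. The path is therefore a geodesic. Hence $\Phi_f(g)\in G^{(b)}$, and $\Phi_f(g)\neq1$ if $r>0$. If $r=0$, then $\Phi_f(g)=g$. This proves (b).

Under the hypothesis of (c), the $f'$-label of the $i$-th step of this path is $u_{i-1}\delta_i^{-1}u_{i-1}^{-1}=u_{i-1}u_i^{-1}$. Call it $\lambda_i$. We have $\lambda_iu_i=u_{i-1}$, so $\lambda_1\cdots\lambda_ru_r=1$. Thus $\Phi_{f'}(\Phi_f(g))=\lambda_1\cdots\lambda_ru_rg=g$.
\end{proof}

\begin{co}\label{legal}
If $p\geq1$ and $p\equiv1\pmod L$, then $G^{(p)}\simeq G$. If $G$ is virtually free and $k\geq1$ is prime to $M$, then $G^{(k)}$ is isomorphic to a legal small extension of $G$.
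\end{co}

\begin{proof}
The map $f(j)=pj$ and its inverse are admissible and additive. By Lemma \ref{twist}, $\Phi_f$ is an isomorphism $G\to G^{(p)}$. It fixes $C$ pointwise, so it maps $N$ onto $N^{(p)}$.

Now choose $p=kk'\equiv1\pmod L$. Lemma \ref{structure}, applied to $G^{(k)}$, gives
\[G^{(k)}=G^{(p)}\ast_{N^{(p)}}N^{(k)}.\]
Both inclusions in $N^{(p)}\subset N^{(k)}\subset N\simeq N^{(p)}$ are $K$-nice by Lemma \ref{vc}(b). So $G^{(k)}$ is a legal small extension of $G^{(p)}\simeq G$.
\end{proof}

\subsection{An arithmetic lemma}

\begin{lemme}\label{arith}
Let $a,b\geq1$ be prime to $M$, and let $n\geq1$. There is a positive integer $p\in b\Z$, with $p\equiv a\pmod L$, that has the following property. For every $J\subset b\Z$ with $p\in J$ and $|J|\leq n$, there is an admissible map $f:b\Z\to a\Z$ such that $f(p)=a$, and $f(i+j)=f(i)+f(j)$ whenever $i,j,i+j\in J$.
\end{lemme}

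\begin{proof}
After replacing $n$ by $2n+1$, we need only consider sets $J$ that are symmetric and contain $0$. Take the abelian group with generators $[j]$, for $j\in J$, and relations $[i+j]=[i]+[j]$, for $i,j,i+j\in J$. Let $\Lambda_J$ be its quotient by its torsion subgroup. Up to renaming the generators, only finitely many such presentations occur. So there is a constant $m_0$, depending only on $n$, such that every non-zero generator $[j]$ of every $\Lambda_J$ is $m$ times a primitive element, with $1\leq m\leq m_0$.

By Dirichlet's theorem, each invertible residue class modulo $L$ contains infinitely many primes. Choose a prime $q>m_0$ with $bq\equiv a\pmod L$, and put $p=bq$.

Let $J$ contain $p$. The homomorphism $\Lambda_J\to\Z$ given by $[j]\mapsto j/b$ sends $[p]$ to $q$. So $[p]$ is non-zero, and the corresponding integer $m$ divides $q$, which forces $m=1$. Hence there is a homomorphism $\chi:\Lambda_J\to\Z$ with $\chi[p]=1$. Choose a large $u\in a\Z$ with $u\equiv1\pmod L$, and define
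\[f(j)=a\chi[j]+u\,(j-p\chi[j])\quad\text{for }j\in J,\qquad f(j)=uj\quad\text{for }j\notin J.\]
This map is odd, is additive on $J$, takes values in $a\Z$, and satisfies $f(p)=a$ and $f(j)\equiv j\pmod L$. Let $j\in J$ be non-zero. If $j=p\chi[j]$, then $f(j)=a\chi[j]\neq0$. Otherwise $f(j)\neq0$ because $u$ is large.
\end{proof}

\subsection{End of the proof}

\begin{prop}\label{same}
The groups $G^{(k)}$, for $k$ prime to $M$, all have the same $\forall\exists$-theory.
\end{prop}

\begin{proof}
Let $a,b$ be prime to $M$. We use Lemma \ref{criterion} to prove that $\Th(G^{(b)})\subset\Th(G^{(a)})$. Let $P$ be a finite generating set of $G^{(a)}$. Choose $m\geq1$ such that, for $x\in P$, all steps from $o$ to $xo$ have length at most $am$ in absolute value.

Given $n$, take $p$ as in Lemma \ref{arith} for sets of size $m+3n^2$. The map $f_0:a\Z\to b\Z$ defined by $f_0(aj)=pj$ is admissible and additive. So $\varphi_n=\Phi_{f_0}$ is a homomorphism $G^{(a)}\to G^{(b)}$.

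Let $Q\subset G^{(b)}$ with $|Q|\leq n$. Let $J$ consist of $p,2p,\dots,mp$ and of the integers $i,j,i+j$ that Lemma \ref{twist}(a) associates with the pairs of elements of $Q$. Let $f$ be given by Lemma \ref{arith}. Then $f(f_0(aj))=aj$ for $|j|\leq m$. The three parts of Lemma \ref{twist} now show that $\Phi_f$ satisfies the three conditions of Lemma \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Let $\Gamma=G\ast_NN'$ be a legal small extension of a virtually free group $G$. By Lemmas \ref{vc}(c) and \ref{structure}(c), $\Gamma$ has a linear splitting for which $G=\Gamma^{(k)}$, with $k$ prime to $M$. Proposition \ref{same}, applied to $\Gamma=\Gamma^{(1)}$, gives $\Th(\Gamma)=\Th(G)$. If $kk'\equiv1\pmod L$, then $\Gamma\simeq\Gamma^{(kk')}\subset G$ by Corollary \ref{legal}. Being finitely generated, $\Gamma$ is virtually free.
\end{proof}

\section{Proof of $(5)\Rightarrow(1)$}

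By repeated use of Theorems \ref{large} and \ref{small}, a virtually free group has the same $\forall\exists$-theory as each of its multiple legal extensions. So if $G$ and $G'$ have isomorphic multiple legal extensions, then $\Th(G)=\Th(G')$.\qed

\section{Proof of $(4)\Rightarrow(5)$}

\subsection{The type of a finite subgroup}

Let $G=\pi_1X$ and $T$ be as in Section \ref{trees}, and let $C\subset G$ be finite. To \emph{collapse} a set of edges in a graph means to contract each component of their union to a vertex. Let $Y_C$ be the tree obtained from $T^C$ by collapsing the edges whose stabilizer is larger than $C$, and put
\[\Delta_X(C)=Z_G(C)\backslash Y_C.\]
Equivalently, take the component of $X(C)$ corresponding to the inclusion of $C$ in $G$, and collapse the edges $(e,\rho)$ with $|X_e|>|C|$.

We distinguish three \emph{types}. The first consists of the large subgroups. If $C$ is not large, we call it \emph{acyclic} when $\Delta_X(C)$ is a tree, and \emph{circular} otherwise.

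\begin{lemme}\label{type}\leavevmode
\begin{enumerate}
\item[(a)] If $C$ is circular, then $N_G(C)$ is infinite virtually cyclic and $\Delta_X(C)$ has first Betti number $1$.
\item[(b)] The type of $C$ can be read in the subgraph of groups $X_{\geq C}$ formed by the vertices and edges whose group contains a conjugate of $C$.
\end{enumerate}
\end{lemme}

\begin{proof}
If $N_G(C)$ is finite, it fixes a vertex of $Y_C$. The same is true if it is non-elementary and $E(C)\neq C$, since the invariant subtree $T^{E(C)}$ is collapsed. In both cases $\Delta_X(C)$ is a tree. So a circular $C$ has an infinite virtually cyclic normalizer. The fundamental group of $\Delta_X(C)$ is then a non-trivial free quotient of $Z_G(C)$, hence is $\Z$. This proves (a).

The graph $X_{\geq C}$ is the image of $T^C$, so it is connected. Its Bass--Serre tree is the component of its preimage in $T$ that contains $T^C$, and its fundamental group is the stabilizer of this component. This group contains $N_G(C)$ and every finite overgroup of $C$, which proves (b).
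\end{proof}

\subsection{Compatible graphs of groups}

\begin{de}
Two finite connected graphs of finite groups $X$ and $X'$ are \emph{compatible} if they have the same vertices and vertex groups, and if two monomorphisms from a finite group into vertex groups are conjugate in $\pi_1X$ exactly when they are conjugate in $\pi_1X'$.
\end{de}

The last condition says that, for every $C$, the components of $X(C)$ and $X'(C)$ define the same partition of their common vertex set. Equivalently, the two attaching maps of each edge of either graph are conjugate in the fundamental group of the other.

Compatibility identifies the conjugacy classes of finite subgroups of $\pi_1X$ and $\pi_1X'$. We call them simply \emph{classes}. The class of an edge is the class of its group.

\begin{prop}\label{compatible}
If $(4)$ holds, then $G$ and $G'$ are the fundamental groups of compatible graphs of groups $X$ and $X'$, and each class has the same type in both.
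\end{prop}

\begin{proof}
Let $\varphi:G\to G'$ and $\varphi':G'\to G$ be strongly special. Everything that we prove for $\varphi$ also holds for $\varphi'$, so Lemma \ref{count} is available.

\emph{The graphs.} The map $\varphi$ embeds $N_G(C)/Z_G(C)$ in $N_{G'}(\varphi(C))/Z_{G'}(\varphi(C))$. By Lemma \ref{count}, applied to the orders of these groups, this embedding is onto. Since $\varphi$ is also injective on conjugacy classes of finite subgroups, two monomorphisms $\rho_1,\rho_2$ from a finite group to $G$ are conjugate if and only if $\varphi\rho_1$ and $\varphi\rho_2$ are.

Start with any decompositions of $G$ and $G'$ as graphs of finite groups. List the vertex groups of the first. Then, for each vertex group of the second, add to the list a finite subgroup of $G$ whose image under $\varphi$ is conjugate to it. Call the list $F_1,\dots,F_m$. Any finite subgroup can be made into a new vertex group, by attaching a leaf whose edge group equals its vertex group. In this way we obtain $X$ with vertex groups $F_1,\dots,F_m$, and $X'$ with vertex groups $\varphi(F_1),\dots,\varphi(F_m)$, up to conjugacy. Identify these by $\varphi$. By the previous paragraph, $X$ and $X'$ are compatible. Let $T$ and $T'$ be their trees.

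\emph{Large classes.} By Lemma \ref{count}, $N_G(C)$ is non-elementary if and only if $N_{G'}(\varphi(C))$ is. As $\varphi(E(C))=E(\varphi(C))$ in that case, $C$ is large if and only if $\varphi(C)$ is.

\emph{Circular classes.} Suppose that $N_G(C)$ is infinite virtually cyclic. It preserves a line in $T^C$. The stabilizer $V$ of this line is a maximal virtually cyclic subgroup, and it normalizes the pointwise stabilizer $F\supset C$ of the line. Since $Z_G(F)\subset Z_G(C)$, the group $N_G(F)$ is virtually cyclic, so $N_G(F)=V$. As $\varphi$ is special, it is injective on $V$, hence on $N_G(C)$. Thus $N_{G'}(\varphi(C))$ is infinite, and it is virtually cyclic by the previous paragraph. In particular $\varphi(Z_G(C))$ has finite index in $Z_{G'}(\varphi(C))$.

Choose a $\varphi$-equivariant map from the vertices of $T$ to those of $T'$. It sends the ends of an edge $e$ to vertices joined by a path fixed by $\varphi(G_e)$. It therefore induces an equivariant map from the vertices of $Y_C$ to those of $Y_{\varphi(C)}$. If $\Delta_X(C)$ is a tree, then $Z_G(C)$ is generated by its vertex stabilizers in $Y_C$. So the vertex stabilizers in $Y_{\varphi(C)}$ generate a subgroup of finite index of $Z_{G'}(\varphi(C))$. The free group $\pi_1\Delta_{X'}(\varphi(C))$ is then finite, and $\Delta_{X'}(\varphi(C))$ is a tree.

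By Lemma \ref{count}, the property of being acyclic with infinite virtually cyclic normalizer holds for $C$ if and only if it holds for $\varphi(C)$. With Lemma \ref{type}(a), this shows that $\varphi$ sends circular subgroups to circular subgroups. A last application of Lemma \ref{count} gives the converse.
\end{proof}

\subsection{Sliding the edges of one class}

Let $X$ and $X'$ be compatible. Fix a class $c$, represented by a subgroup $C$ of a vertex group, and put $\Delta=\Delta_X(C)$ and $\Delta'=\Delta_{X'}(C)$.

\emph{The graphs $\Delta$ and $\Delta'$ have the same vertex set $\Omega$.} Indeed, they come from components of $X(C)$ and $X'(C)$ with the same vertices. Let $(e,\rho)$ be a collapsed edge of $X(C)$, so that $|X_e|>|C|$. By compatibility, $e^-$ and $e^+$ are joined by a path in $X'(X_e)$. Composing this path with $\rho$, we join the ends of $(e,\rho)$ by collapsed edges of $X'(C)$. The converse is symmetric.

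The group $\mathrm{Out}(C)$ acts on $X(C)$ and $X'(C)$ by precomposition. Let $A$ be the stabilizer of our component; it is the same for both graphs. It acts on $\Delta$ and $\Delta'$, in the same way on $\Omega$. The edges of $\Delta$ are the pairs $(e,\rho)$ in the component for which $\rho$ is an isomorphism. So $A$ acts freely on them, and their orbits correspond to the edges of $X$ of class $c$. The same holds for $\Delta'$.

By an \emph{$A$-graph} we mean a finite connected oriented graph with vertex set $\Omega$, with an action of $A$ that extends the action on $\Omega$ and is free on edges. Reversing the orientation of an orbit of edges will be immaterial.

Given an $A$-graph $\Theta$, define a graph of groups $X[\Theta]$ as follows. Delete the edges of class $c$ from $X$. In each edge orbit of $\Theta$, choose an edge and monomorphisms $\rho^-,\rho^+$ representing its ends. Attach an edge with group $C$ along $\rho^-$ and $\rho^+$. Since $\Theta$ and $\Delta$ are connected, $X[\Theta]$ is connected and compatible with $X$. For suitable choices, $X[\Delta]=X$, and $X[\Delta']$ has the same edges of class $c$ as $X'$.

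A \emph{slide} of $\Theta$ moves one end of an edge across an edge of another orbit, and does so equivariantly. It yields an $A$-graph with the same first Betti number.

\emph{The group $\pi_1X[\Theta]$ does not depend on the choices and is unchanged by slides.} Choosing another edge in an orbit only reparametrizes the edge group. A change of representative, or a slide, moves an attaching map of an edge $e$ along a path in $(X[\Theta]\setminus e)(C)$. This conjugates it within the fundamental group of a component of $X[\Theta]\setminus e$, which does not change the amalgam or HNN extension defined by $e$.

Let $\Omega_0\subset\Omega$ be the set of vertices with non-trivial stabilizer in $A$ if there are any, and a single orbit otherwise. Fix $y\in\Omega_0$, and fix representatives $x_1,\dots,x_r$ of the orbits outside $\Omega_0$.

\begin{lemme}\label{normal}
Slides transform any $A$-graph $\Theta$ into the union of a connected graph $\Theta_0$ with vertex set $\Omega_0$ and of the edges $[\alpha y,\alpha x_i]$, for $\alpha\in A$ and $1\leq i\leq r$.
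\end{lemme}

\begin{proof}
We treat $x=x_1,\dots,x_r$ in turn. By connectedness, some edge $\varepsilon$ joins $x$ to a vertex outside $Ax$. As $x$ has trivial stabilizer, no other edge of $A\varepsilon$ meets $x$. Slide all other edge ends at $x$ across $\varepsilon$. The vertices of $Ax$ are now leaves, so the rest of the graph is connected. Slide the other end of $\varepsilon$ through it to $y$. The leaves created earlier are attached to $\Omega_0$ and are not affected.
\end{proof}

\subsection{Matching the edges of one class}

\begin{prop}\label{match}
Let $X$ and $X'$ be compatible, and let $c$ have the same type in both. One can change their edges of class $c$ so that these become identical, the new graphs are compatible with the old ones, and each fundamental group is replaced by a multiple legal extension.
\end{prop}

\begin{proof}
\emph{First case: $c$ is large.} Add to each graph the edges of class $c$ of the other, one at a time. By compatibility, the attaching maps of each new edge are already conjugate. So each addition preserves compatibility, and is a legal large extension provided that $C$ is still large.

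It is still large after such an extension. Indeed, its normalizer is non-elementary and contains a stable letter $t$, which is hyperbolic in the tree of the extension. A finite group strictly containing $C$ fixes a unique vertex of that tree, so it is not normalized by $t$.

\smallskip

In the other two cases we keep $X'$ and replace $X=X[\Delta]$ by $X[\Delta']$. To compare the fundamental groups, we may assume that $\Delta$ and $\Delta'$ have the form given by Lemma \ref{normal}. They then differ only in the subgraphs $\Delta_0$ and $\Delta'_0$.

\smallskip

\emph{Second case: $c$ is acyclic.} The finite group $A$ fixes a vertex of the tree $\Delta$. It acts freely on the other vertices, because it acts freely on edges. Thus $\Omega_0$ is a single vertex, and the trees $\Delta_0$ and $\Delta'_0$ both reduce to it. Hence $\pi_1X[\Delta']\simeq\pi_1X[\Delta]$.

\smallskip

\emph{Third case: $c$ is circular.} By Lemma \ref{type}(a), $\Delta_0$ contains a unique circle, which is $A$-invariant. The stabilizer of a vertex off the circle fixes the edge leading towards the circle, so it is trivial. By the definition of $\Omega_0$, all of $\Omega_0$ lies on the circle. So $\Delta_0$ is a circle, of length $n=|\Omega_0|$.

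Moreover, $\Delta_0$ has one orbit of edges. If $\Omega_0$ is a free orbit, this is because $n=|A|$. Otherwise the stabilizer of each vertex exchanges its two edges. In the same way, $\Delta'_0$ is a circle with one orbit of edges.

Let $e$ be the edge of $X[\Delta]$ corresponding to $\Delta_0$. Put $H=\pi_1X[\Delta]$, and let $S$ be the tree of the one-edge splitting of $H$ defined by $e$. The graph $Z_H(C)\backslash S^C$ is obtained from $\Delta$ by collapsing the edges outside $\Delta_0$, so it is the circle $\Delta_0$. Hence $N_H(C)$ is not elliptic, and the splitting is linear by Lemma \ref{type}(a). Numbering the vertices of the line $S^C$ by $\Z$ identifies $\Omega_0$ with $\Z/n\Z$. The residue of $j$ represents the inclusion of $C$ in the stabilizer of the point $j$.

Some edge of $\Delta'_0$ joins $0$ to a residue $k$. Since $A$ acts on the circle $\Delta_0$ by automorphisms, the ends of every edge of $\Delta'_0$ differ by $\pm k$. As $\Delta'_0$ is connected, $k$ is invertible modulo $n$. By the Chinese remainder theorem, it is represented by a positive integer $k$ prime to $M=2\cdot K_H!$.

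Thus $X[\Delta']$ is obtained from $X[\Delta]$ by attaching $e$ along the inclusions of $C$ in the stabilizers of $0$ and $k$, instead of $0$ and $1$. By Lemma \ref{structure}(b), $\pi_1X[\Delta']\simeq H^{(k)}$. By Corollary \ref{legal}, this is isomorphic to a legal small extension of $H$.
\end{proof}

\subsection{End of the proof}

Assume (4), and take $X$ and $X'$ as in Proposition \ref{compatible}. Apply Proposition \ref{match} to each class in turn, in non-decreasing order of the cardinality of its subgroups.

When we reach the class of $C$, we have only changed edges whose groups contain no conjugate of $C$. So $X_{\geq C}$ and $X'_{\geq C}$ are unchanged, and by Lemma \ref{type}(b) this class still has the same type in both graphs. Thus Proposition \ref{match} applies, and it does not disturb the classes already treated.

At the end the two graphs of groups are identical. Their fundamental group is a multiple legal extension of both $G$ and $G'$. This proves (5) and completes the proof of Theorem \ref{main}.\qed

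\begin{thebibliography}{CGN21}

\bibitem[And19]{And19}
S.~André.
\newblock On Tarski's problem for virtually free groups.
\newblock arXiv:1910.08464, 2019.

\bibitem[AF20]{AF20}
S.~André and J.~Fruchter.
\newblock Formal solutions and the first-order theory of acylindrically hyperbolic groups.
\newblock arXiv:2005.00216, 2020.

\bibitem[Bro81]{Bro81}
R.~Brooks.
\newblock Some remarks on bounded cohomology.
\newblock In {\em Riemann surfaces and related topics}, Ann. of Math. Stud. 97, pages 53--63. Princeton Univ. Press, 1981.

\bibitem[CGN21]{CGN21}
M.~Casals-Ruiz, A.~Garreta, and J.~de~la Nuez~González.
\newblock On the positive theory of groups acting on trees.
\newblock {\em Int. Math. Res. Not. IMRN}, (3):1837--1918, 2021.

\bibitem[For02]{For02}
M.~Forester.
\newblock Deformation and rigidity of simplicial group actions on trees.
\newblock {\em Geom. Topol.}, 6:219--267, 2002.

\bibitem[GL11]{GL11}
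V.~Guirardel and G.~Levitt.
\newblock Trees of cylinders and canonical splittings.
\newblock {\em Geom. Topol.}, 15(2):977--1012, 2011.

\bibitem[HS14]{HS14}
T.~Hartnick and P.~Schweitzer.
\newblock On quasioutomorphism groups of free groups and their transitivity properties.
\newblock arXiv:1403.2786, 2014.

\bibitem[KPS73]{KPS73}
A.~Karrass, A.~Pietrowski, and D.~Solitar.
\newblock Finite and infinite cyclic extensions of free groups.
\newblock {\em J. Austral. Math. Soc.}, 16:458--466, 1973.

\bibitem[KM06]{KM06}
O.~Kharlampovich and A.~Myasnikov.
\newblock Elementary theory of free non-abelian groups.
\newblock {\em J. Algebra}, 302(2):451--552, 2006.

\bibitem[LS06]{LS06}
M.~Lohrey and G.~Sénizergues.
\newblock Theories of HNN-extensions and amalgamated products.
\newblock In {\em Automata, Languages and Programming (ICALP 2006)}. Springer, 2006.

\bibitem[Mer66]{Mer66}
Yu.~Merzlyakov.
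\newblock Positive formulae on free groups.
\newblock {\em Algebra i Logika}, 5(4):25--42, 1966.

\bibitem[Rol09]{Rol09}
P.~Rolli.
\newblock Quasi-morphisms on free groups.
\newblock arXiv:0911.4234, 2009.

\bibitem[Sac73]{Sac73}
G.~Sacerdote.
\newblock Elementary properties of free groups.
\newblock {\em Trans. Amer. Math. Soc.}, 178:127--138, 1973.

\bibitem[SW79]{SW79}
P.~Scott and T.~Wall.
\newblock Topological methods in group theory.
\newblock In {\em Homological group theory}, London Math. Soc. Lecture Note Ser. 36, pages 137--203. Cambridge Univ. Press, 1979.

\bibitem[Sel06]{Sel06}
Z.~Sela.
\newblock Diophantine geometry over groups. VI. The elementary theory of a free group.
\newblock {\em Geom. Funct. Anal.}, 16(3):707--730, 2006.

\bibitem[SW18]{SW18}
G.~Sénizergues and A.~Wei{\ss}.
\newblock The isomorphism problem for finite extensions of free groups is in PSPACE.
\newblock arXiv:1802.07085, 2018.

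\bibitem[Ser80]{Ser80}
J.-P. Serre.
\newblock {\em Trees}.
\newblock Springer-Verlag, 1980.

\end{thebibliography}

\end{document}
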